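\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\git}{/\!\!/}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\jet}{\mathrm{jet}}
\newcommand{\ord}{\mathrm{ord}}
\DeclareMathOperator{\R}{R}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\DT}{DT}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ad}{ad}

\theoremstyle{plain}
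\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{D}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Motivic Dimensional Reduction for Arbitrary Superpotentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Morrison's formula recovers the motivic Donaldson--Thomas invariants of a quiver from a reduced space of representations, when the superpotential has a linear factor and a circle compact torus action. Davison and P\u{a}durariu allowed further terms under a quasi-homogeneity hypothesis, and showed that their reduction can fail without it. We prove the formula for every superpotential, with the vanishing cycles of the reduced space computed from its jet schemes. For the cubic potential of a tripled quiver, deformed by any potential of the doubled quiver, we prove that jets are unnecessary. This yields product formulas for all such deformations of the orbifolds $[\CC\times\CC^2/\Gamma]$, $\Gamma\subset \mathrm{SL}_2(\CC)$.
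\end{abstract}

\maketitle

\section{Introduction to Reduction without a Torus Action.}

Donaldson--Thomas (DT) invariants are virtual counts of sheaves on a Calabi--Yau threefold \cite{Tho}. They were lifted to Grothendieck rings of varieties in \cite{KS}, \cite{BBS}. For a quiver $Q$ with superpotential $W$, the moduli space is the critical locus of $\Tr W$ and the invariant is a class of vanishing cycles. Many computations of this class begin by integrating out arrows in which $W$ is linear. This is dimensional reduction.

Morrison \cite[Theorem 7.1]{Mor} made the method into a general recursion. He assumes that $W$ has a linear factor and that the moduli spaces carry a circle compact torus action (his Property B). Related results for cuts are in \cite{Nag}, \cite{Moz1}, and cohomological versions are in \cite{Dav1}, \cite{Kin}.

The strongest motivic form we know is due to Davison and P\u{a}durariu \cite{DP}, who use a theorem of Nicaise and Payne \cite{NP}. It applies to
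\[ W=W_0+\sum_{a\in C}aR_a, \]
where the arrows of $C$ occur neither in $W_0$ nor in the $R_a$. It requires $W$ to be homogeneous of positive degree for some non-negative weights on the arrows. The class of the reduced space $\{R_a=0\}$ is then replaced by the vanishing cycles of $\Tr W_0$ on that space. They ask whether such a reduction holds in general, and show by example that it does not \cite[Question 1.1]{DP}. Quasi-homogeneity is assumed even for tripled quivers, in \cite[Theorem 1.6]{DP} and more recently in \cite[\S 6]{HJ}.

We give a reduction formula that needs no torus action and no hypothesis on $W$. Fix any set of arrows $C$. On the space of representations of dimension $\bv$, let $\mathfrak a$ be the ideal of the equations $\partial_aW=0$, $a\in C$. Our reduced space $R(\bv)$ is the \emph{scheme} defined by $\mathfrak a$ when $W$ has the form above, and by $\mathfrak a^3$ otherwise. To this singular, possibly non-reduced scheme we apply Denef and Loeser's definition of vanishing cycles verbatim, using all of its jets. Call the result $\Phi^{\jet}$ and put
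\[ \R^{Q,W}(\bt)=\sum_{\bv}\frac{\Phi^{\jet}(R(\bv),\Tr W)}{[\GL(\bv)]}\,\bt^{\bv}. \]
Let $\DT^{Q,W}_\ff$ be the motivic DT series with framing $\ff$, and let $\ast$ be the product of the quantized Poisson algebra. Our first main result (Theorem \ref{main}) is that for every $Q$, $W$, $C$ and $\ff$,
\[ \boxed{\ \R^{Q,W}(\LL^{\frac{\ff}{2}}\bt)=\DT^{Q,W}_{\ff}(\bt)\ast \R^{Q,W}(\LL^{-\frac{\ff}{2}}\bt)\ } \]
When $W$ has a linear factor, $\Phi^{\jet}(R(\bv),\Tr W)=[R(\bv)]$ and this is Morrison's theorem. In general one can neither dispense with jets nor lower the exponent $3$ (Examples \ref{ex1}--\ref{ex3}).

One would still like a formula that sees only the underlying variety of $R(\bv)$. Our second main result (Theorem \ref{main2}) provides it for two classes, with $W_0$ completely arbitrary. The principal class consists of the tripled quivers, where the $R_a$ are the preprojective relations. So for these quivers the motivic reduction of \cite{DP} is true without quasi-homogeneity. Section \ref{secapp} applies this to orbifolds.

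The first theorem rests on a short stationary phase computation, of a kind familiar from $p$-adic exponential sums (compare \cite{Ngu}). The second is harder, because the arrows of $C$ can escape to infinity. We integrate them over a ball of variable radius. The integral is a step function of the radius and is always right continuous. For tripled quivers we show that it is also left continuous, hence constant.

The results have limits. If $W$ is not affine in $C$, the first theorem localizes the invariants but eliminates no arrows. When $C$ is the set of all arrows, it makes explicit the dependence on third order neighbourhoods found by Bussi, Joyce and Meinhardt \cite{BJM}. We do not classify the potentials for which jets are unnecessary, and we prove no statement about sheaves.

\section{Superpotentials and Reduced Spaces.}

Let $Q$ be a finite quiver with vertex set $I$. For $\bv,\bw\in\ZZ_{\ge0}^I$ put
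\[ M(\bv)=M^Q(\bv)=\prod_{a:i\to j}\Hom(\CC^{v_i},\CC^{v_j}),\qquad \GL(\bv)=\prod_i\GL_{v_i}, \]
\[ \bv\cdot\bw=\sum_i v_iw_i,\qquad \langle\bv,\bw\rangle_Q=\bv\cdot\bw-\sum_{a:i\to j}v_iw_j. \]
We often regard the matrices of a representation as endomorphisms of $\bigoplus_i\CC^{v_i}$. A superpotential $W$ is a finite linear combination of cycles of positive length. The critical points of $\Tr W$ on $M(\bv)$ are the modules over the Jacobi algebra $\CC Q/(\partial_aW)_a$.

Fix a set $C$ of arrows. The \emph{degree} of a cycle is the number of its arrows that lie in $C$, counted with multiplicity. We call $W$ \emph{affine in $C$} if $W=W_0+W_1$ with $W_j$ of degree $j$.

\begin{D}
Let $\mathfrak a\subset\CC[M(\bv)]$ be generated by the derivatives of $\Tr W$ with respect to the matrix entries of the arrows in $C$. Put $e=1$ if $W$ is affine in $C$, and $e=3$ otherwise. The \emph{reduced space} is the scheme
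\[ R(\bv)=\Spec\ \CC[M(\bv)]/\mathfrak a^e. \]
\end{D}

In the affine case $R(\bv)=Z\times\Aff^m$. Here $\Aff^m$ parametrizes the arrows of $C$, the scheme $Z$ is cut out by the relations $\partial_aW_1=0$, $a\in C$, and $\Tr W$ restricts to $\Tr W_0$. A superpotential with a linear factor in the sense of \cite{Mor} has $W_0=0$, with $C$ the set of arrows in that factor.

\begin{D}\label{types}
Let $W=W_0+W_1$ be affine in $C$.
\begin{enumerate}
\item $W_1$ is of \emph{moment map type} if the following holds. The quiver $Q$ is obtained from a quiver $Q^\circ$ by adding a reverse arrow $a^*$ for each arrow $a$ and a loop $\omega_i$ at each vertex, $C=\{\omega_i\}$, and
\[ \Tr W_1(x,\omega)=\sum_{a\in Q^\circ}\Tr\big([\omega,x_a]\,x_{a^*}\big)-\Tr(\kappa\omega). \]
Here $\kappa$ acts by an arbitrary scalar $\kappa_i$ at the vertex $i$.
\item $W_1$ is of \emph{nilpotent type} if the arrows of $C$ act by zero on every finite dimensional simple module over the Jacobi algebra of $W_1$.
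\end{enumerate}
\end{D}

Neither condition involves $W_0$.

\section{Stability and Affine Quotients.}\label{secstab}

Let $B(\bv)=M(\bv)\git\GL(\bv)$. Its coordinate ring is generated by the traces of finitely many cycles, and all these traces vanish exactly on the nilpotent representations \cite{LP}. The direct sum maps $B(\bw)\times B(\bv-\bw)\to B(\bv)$ are finite \cite[\S 2]{MR}.

For $\ff\in\ZZ_{\ge0}^I\setminus\{0\}$, let $U(\bv,\ff)\subset M(\bv)\times\prod_i(\CC^{v_i})^{f_i}$ be the open set where the vectors generate the representation. It is a principal $\GL(\bv)$-bundle over a smooth variety $N(\bv,\ff)$. If non-empty, this variety has dimension $\ff\cdot\bv-\langle\bv,\bv\rangle_Q$. It is a G.I.T. quotient for a character, and so is projective over $B(\bv)$ \cite{King}. The DT moduli space is
\[ \DT^{Q,W}(\bv,\ff)=\{d\Tr W=0\}\subset N(\bv,\ff). \]

\section{Grothendieck Rings and Motivic Volumes.}

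Let $K_0^{\hat\mu}(Var_\CC)$ be the Grothendieck group of varieties with a good action of $\hat\mu=\varprojlim\mu_n$, in which linear actions on affine space are identified with the trivial one. We give it the convolution product \cite{Loo}, \cite{DL}. This agrees with the cartesian product when one factor has trivial action. Adjoining a formal $\LL^{-1/2}$ gives a ring $\mathcal M^{\hat\mu}$. Inverting all $[\GL_n]$ as well gives $\mathcal M^{St,\hat\mu}$.

A series in $T$ is \emph{rational} if it is an $\mathcal M^{\hat\mu}$-linear combination of finite products of terms $\LL^aT^b/(1-\LL^aT^b)$, with $a\in\ZZ$ and $b>0$. The linear map $\lim_{T\to\infty}$ sends a product of $k$ such terms to $(-1)^k$. It is unchanged by $T\mapsto\LL T$.

Write $J_nY$ for the scheme of $\CC[\tau]/\tau^{n+1}$-points of a scheme $Y$. The group $\mu_n$ acts on it by scaling $\tau$.

\begin{lemma}\label{jetlim}
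For a closed subscheme $Y\subset\Aff^N$, the series $\sum_{n\ge1}[J_nY]T^n$ is rational with limit $-[Y]$.
\end{lemma}

\begin{proof}
The action of $\mu_n$ extends to $\CC^*$. Stratify $J_nY$ by the set of non-zero coordinates. A stratum with non-trivial action has the form $\CC^*\times Y'$, with action through a character on the first factor only. So we may forget the action.

Let $\LL^{kN}a_k$ be the class of the $k$-jets of $\Aff^N$ along which the ideal of $Y$ has order exactly $k$. The series $Z(T)=\sum_{k\ge1}a_kT^k$ is rational, by the formula for the motivic zeta function of an ideal in terms of a log resolution \cite{DL}, \cite{VZ}. We have $\LL^{-nN}[J_nY]=[Y]-a_1-\dots-a_n$, and hence
\[ \sum_{n\ge1}[J_nY]\LL^{-nN}T^n=\frac{T}{1-T}[Y]-\frac{1}{1-T}Z(T). \]
The two fractions have limits $-1$ and $0$.
\end{proof}

Let $K=\bigcup_n\CC(\!(\tau^{1/n})\!)$, with $\val\tau=1$, valuation ring $\OO$ and maximal ideal $\mm$. The valuation of a tuple is the least valuation of its entries. \emph{Semi-algebraic} sets and maps are always understood to be defined over $\CC(\!(\tau)\!)$. Equivalently, they are first order definable in the valued field $K$ and Galois stable \cite[\S 2.3]{NP}.

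Hrushovski and Kazhdan \cite{HK} attach to each such set $S$ a class $\Vol(S)\in K_0^{\hat\mu}(Var_\CC)$. We use the following properties, from \cite[\S\S 2.5--2.6]{NP}.
\begin{itemize}
\item $\Vol$ is additive, is invariant under semi-algebraic bijections, and respects cartesian products.
\item $\Vol(\mm)=1$, and $\Vol(K)=\Vol(\tau^r\OO)=\LL$ for $r\in\QQ$.
\item If $X$ is a smooth complex variety then $\Vol(X(\OO))=[X]$. For a regular function $g$ on $X$, the class $\Vol\{x\in X(\OO)\mid g(x)=\tau\}$ maps to the Denef--Loeser nearby fibre of $g$ in $\mathcal M^{\hat\mu}$.
\end{itemize}

A \emph{valuation function} $\nu:S\to\QQ\cup\{\infty\}$ is one that is piecewise either $\infty$ or a $\QQ$-affine combination of valuations of non-vanishing polynomials.

\begin{lemma}\label{fubini}
Let $\nu$ be a valuation function on $S$, and put $F(r)=\Vol\{\nu=r\}$ for $r\in\QQ$.
\begin{enumerate}
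\item $F$ is constant on each interval complementary to some finite subset of $\QQ$. If $F=0$ then $\Vol\{\nu<\infty\}=0$.
\item If $F$ is constant on $J$, where $J$ is a bounded half-open interval or an open half-line, then $\Vol\{\nu\in J\}=0$.
\item If a semi-algebraic automorphism of $S$ shifts $\nu$ by $\pm1$, then $F$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
The tropical Fubini theorem \cite[\S 3]{NP} says that the volumes of the fibres of a map $(\val p_1,\dots,\val p_n):S\to\QQ^n$ form a constructible function. It also says that $\Vol(S)$ is the integral of this function against the bounded Euler characteristic $\chi'$, which is $1$ on non-empty closed polyhedra. Integration against $\chi'$ can be done fibrewise along affine maps, as one checks on closed polyhedra. So $F$ is constructible and $\Vol\{\nu\in J\}=\int_JF\,d\chi'$. This gives (1). It gives (2) because those intervals have $\chi'=0$. In (3) the function $F$ is periodic and eventually constant.
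\end{proof}

\section{Virtual Motives.}

\begin{D}
For a regular function $g$ on a scheme $Y$ of finite type, put
\[ \psi^{\jet}(Y,g)=-\lim_{T\to\infty}\sum_{n\ge1}\big[\{\gamma\in J_nY\mid g(\gamma)=\tau^n\}\big]\,T^n, \]
\[ \Phi^{\jet}(Y,g)=\sum_{c\in\CC}\Big([g^{-1}(c)]-\psi^{\jet}(Y,g-c)\Big), \]
provided the series are rational and the last sum is finite.
\end{D}

For smooth $Y$ these provisos hold, $\psi^{\jet}$ is the nearby fibre of \cite{DL}, and only critical values $c$ contribute. For $Y=R(\bv)$ they will follow from Proposition \ref{jetred}. As in \cite{BBS}, but summing over all critical values, we set
\[ [\DT^{Q,W}(\bv,\ff)]_\vir=\LL^{-\frac12\dim N(\bv,\ff)}\,\Phi^{\jet}(N(\bv,\ff),\Tr W). \]

The usual extension of vanishing cycles to singular varieties is a different one \cite{Bit}, \cite{GLM}. We recall it in terms of volumes. For a semi-algebraic set $S$ with a function $g$, write
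\[ \Delta_g(S)=\Vol(S\cap\{g=0\})-\Vol(S\cap\{g=\tau\})\in\mathcal M^{\hat\mu}. \]
Let $Y\to B$ be a morphism of varieties and $g$ a regular function on $B$. Let $Y^B\subset Y(K)$ be the preimage of $B(\OO)$, and put
\[ \Phi_g[Y\to B]=\sum_{c\in\CC}\Delta_{g-c}(Y^B),\qquad \Phi(B,g)=\Phi_g[B\xrightarrow{\mathrm{id}}B]. \]

\begin{lemma}\label{Phi}
The sum is finite, and $\Phi_g$ is a $K_0(Var_\CC)$-linear map on $K_0(Var/B)$. If $Y$ is smooth and proper over $B$ then $\Phi_g[Y\to B]=\Phi^{\jet}(Y,g)$. The maps $\Phi_g$ are compatible with pushforward along proper morphisms of the base, and
\[ \Phi_{g\boxplus g'}[Y\times Y'\to B\times B']=\Phi_g[Y\to B]\,\Phi_{g'}[Y'\to B']. \]
Moreover $\Phi_{\lambda g}=\Phi_g$ for $\lambda\in\CC^*$.
\end{lemma}

\begin{proof}
Here ``smooth'' means smooth over $\CC$. Each $\Delta_{g-c}(Y^B)$ is additive in $Y$, and proper maps are handled by the valuative criterion. By resolution of singularities, $K_0(Var/B)$ is generated by smooth varieties that are proper over $B$. For these $Y^B=Y(\OO)$. It follows that $\Vol(Y^B)=[Y]$ for all $Y$, in particular for the fibres of $g$. Hence $\Phi_g=\Phi^{\jet}$ on the generators, and the sum is always finite.

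On the generators, the product formula is the motivic Thom--Sebastiani theorem summed over critical values \cite{Loo}, \cite{LS}. Linearity is the case where $B'$ is a point. For the last claim, substitute $\lambda^{1/n}\tau$ for $\tau$ in the $n$-jets of a generator.
\end{proof}

Thus $\Phi(Y,g)$ depends only on the underlying variety of $Y$, and it agrees with $\Phi^{\jet}(Y,g)$ when $Y$ is smooth.

Say that a representation over $K$ has \emph{integral traces} if the trace of every cycle lies in $\OO$, that is, if it maps to $B(\bv)(\OO)$. By Newton's identities every cycle then has its eigenvalues in $\OO$. The next result lets us trade bounds on matrix entries for bounds on traces. It is a motivic counterpart of a compatibility between vanishing cycles and semisimplification proved in \cite{DM2}. The cancellation at the end of its proof is the one used for the integral identity in \cite{Le}, \cite{NP}.

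\begin{prop}\label{sat}
Choose $\rho_a\in\QQ$ for each arrow, and write $x^\rho=(\tau^{\rho_a}x_a)_a$. Let $S\subset M(\bv)(K)$ be semi-algebraic and stable under $\GL(\bv)(K)$. Suppose that $x^\rho$ has integral traces for all $x\in S$. Then
\[ \Vol(S)=\Vol\{x\in S\mid x^\rho\in M(\bv)(\OO)\}. \]
\end{prop}

\begin{proof}
Take $x^\rho$ as coordinates and drop the superscript. This twists the Galois action by scaling each arrow by a root of unity. All the sets below are stable under the twisted action. For $x\ne0$ let $\bar x$ be the reduction of $\tau^{-\val x}x$.

We must show that $\{x\in S\mid\val x<0\}$ has volume zero. For such $x$ all traces of $\bar x$ vanish, so $\bar x$ is a non-zero nilpotent representation. Its radical filtration, whose $j$th term is spanned by the images of the paths of length $j$, is a graded flag. It suffices to treat the set $T$ of those $x$ whose flag lies in a given Schubert cell of a given flag variety.

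Choose a flag $F$ in this cell, and a subgroup $G\cong\Aff^d$ of $\GL(\bv)$ acting simply transitively on the cell. Let $T_0\subset T$ be the set with flag $F$. The element of $G(\CC)$ carrying $F$ to the flag of $x$ is given piecewise by quotients of forms of equal degree in $\bar x$. Evaluating these quotients at $x$ lifts it to $u(x)\in G(\OO)=\OO^d$. Averaging over Galois conjugates makes this lift semi-algebraic. Then $(u,x_0)\mapsto(ux_0,\,u-u(ux_0))$ is a bijection $\OO^d\times T_0\to T\times\mm^d$. Hence $\Vol(T)=\LL^d\Vol(T_0)$.

Split the flag as $F^j=\bigoplus_{k\ge j}V^k$, and let the cocharacter $\lambda$ act on $V^k$ with weight $k$. Write $x=\sum_j x_j$ for the decomposition into weights of $\lambda$. A complex representation has radical filtration $F$ exactly when its components of weight $\le0$ vanish and its component of weight $1$ maps each $V^k$ jointly onto $V^{k+1}$. Note that $V^1\neq0$. Let $S'\subset S$ be the set where $x_1\ne0$ and $\overline{x_1}$ has this surjectivity property. On $S'$ define
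\[ \nu_+=\min_{j>1}\frac{\val x_j-\val x_1}{j-1},\qquad
\nu_-=\min\Big(-\val x_1,\ \min_{j<1}\frac{\val x_j-\val x_1}{1-j}\Big). \]
Then $T_0=\{x\in S'\mid \nu_+\ge0,\ \nu_->0\}$.

The element $\lambda(\tau)$ preserves $S'$, raises $\nu_+$ by $1$ and lowers $\nu_-$ by $1$. Fix the value $s\in\QQ\cup\{\infty\}$ of $\nu_++\nu_-$. On this level set $T_0$ is given by $0<\nu_-\le s$, and $\nu_-$ is finite. So this part of $T_0$ has volume zero by Lemma \ref{fubini}(2),(3). By Lemma \ref{fubini}(1), $\Vol(T_0)=0$.
\end{proof}

Taking $\rho=0$ gives the following.

\begin{cor}\label{coarse}
If $Y\subset M(\bv)$ is closed and $\GL(\bv)$-stable, and $g$ is a function on $B(\bv)$, then $\Phi(Y,g)=\Phi_g[Y\to B(\bv)]$.
\end{cor}

\section{Quantized Poisson Algebra.}

Let $S_Q=\prod_\bv\mathcal M^{St,\hat\mu}\,\bt^\bv$, with product $\bt^\bv\ast\bt^\bw=\LL^{-\langle\bw,\bv\rangle_Q}\bt^{\bv+\bw}$. We write $(\LL^{\mathbf a}\bt)^\bv=\LL^{\mathbf a\cdot\bv}\bt^\bv$. Three elements of $S_Q$ concern us:
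\[ \DT^{Q,W}_\ff(\bt)=\sum_\bv\LL^{-\frac12\langle\bv,\bv\rangle_Q}[\DT^{Q,W}(\bv,\ff)]_\vir\,\bt^\bv, \]
\[ \R^{Q,W}(\bt)=\sum_\bv\frac{\Phi^{\jet}(R(\bv),\Tr W)}{[\GL(\bv)]}\bt^\bv,\qquad
\R^{Q,W}_{\ord}(\bt)=\sum_\bv\frac{\Phi(R(\bv),\Tr W)}{[\GL(\bv)]}\bt^\bv. \]
By Corollary \ref{coarse}, the last series is determined by $\Tr W$ and the ordinary classes $[R(\bv)\to B(\bv)]$. If $W=W_1$, then $\Tr W$ is zero on the scheme $R(\bv)$. Both reduced series then have coefficients $[R(\bv)]/[\GL(\bv)]$, as in \cite{Mor}.

\section{Results.}

We first treat representations without framing. The following identity replaces \cite[Proposition 7.1]{Mor}.

\begin{prop}\label{jetred}
For every $Q$, $W$, $C$ and $\bv$, the class $\Phi^{\jet}(R(\bv),\Tr W)$ is defined and equals $\Phi(M(\bv),\Tr W)$.
\end{prop}

\begin{proof}
Write $M=M(\bv)$ and $R=R(\bv)$. Fix $c\in\CC$ and $n\ge1$, and put $g=\Tr W-c$. Let $u_1,\dots,u_m$ be the matrix entries of the arrows in $C$, and let $\partial_j=\partial/\partial u_j$.

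For $\gamma\in J_nM$ let $k$ be the least order of the $\partial_jg(\gamma)$. Then $\gamma\notin J_nR$ exactly when $ek\le n$. Partition $J_nM\setminus J_nR$ according to $k$ and the first index $j$ that attains it. On one piece write $\partial_jg(\gamma)=b\tau^k+\cdots$, and consider the map
\[ \theta:\ u_j\longmapsto u_j+b^{-1}\tau^{n-k}, \]
which fixes the other coordinates.

If $e=1$, then $\theta$ does not change any $\partial_ig(\gamma)$, and it adds $\tau^n$ to $g(\gamma)$. If $e=3$, then $2k<n$. The derivatives change only in orders $\ge n-k>k$, and the higher terms of Taylor's formula have order $\ge2(n-k)>n$. In both cases, therefore, $\theta$ preserves $k$, $j$, $b$ and adds $\tau^n$ to $g(\gamma)$. It is an automorphism of the piece, with inverse given by subtraction. It commutes with $\zeta\in\mu_n$, because $\zeta$ multiplies $b^{-1}$ by $\zeta^{-k}=\zeta^{n-k}$.

Let $M_0\subset M$ and $R_0\subset R$ be the zero schemes of $g$. We have shown that
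\[ [\{\gamma\in J_nM\mid g(\gamma)=\tau^n\}]-[\{\gamma\in J_nR\mid g(\gamma)=\tau^n\}]=[J_nM_0]-[J_nR_0]. \]
By Lemma \ref{jetlim} the series defining $\psi^{\jet}(R,g)$ is rational, and
\[ [R_0]-\psi^{\jet}(R,g)=[M_0]-\psi^{\jet}(M,g). \]
Now sum over $c$.
\end{proof}

The passage to framed moduli spaces is a known wall-crossing argument \cite{KS}, \cite{DM1}. With Corollary \ref{coarse} in hand it follows from the stratification used in \cite{BBS}, \cite{Mor}, so we include it.

\begin{theorem}\label{main}
Let $Q$ be a finite quiver, $W$ any superpotential and $C$ any set of arrows. For every framing $\ff$, the following holds in $S_Q$:
\[ \R^{Q,W}(\LL^{\frac\ff2}\bt)=\DT^{Q,W}_\ff(\bt)\ast\R^{Q,W}(\LL^{-\frac\ff2}\bt). \]
In particular the schemes $R(\bv)$, with their functions $\Tr W$, determine all the motivic DT invariants in $\mathcal M^{St,\hat\mu}$.
\end{theorem}

\begin{proof}
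Stratify $M(\bv)\times\prod_i(\CC^{v_i})^{f_i}$ by the dimension $\bw$ of the subrepresentation that the vectors generate. Each stratum is a Zariski fibration over a product of Grassmannians, whose class is
\[ \frac{[\GL(\bv)]}{[\GL(\bw)]\,[\GL(\bv-\bw)]}\,\LL^{-(\bv-\bw)\cdot\bw}. \]
The fibre is the product of $U(\bw,\ff)$, of $M(\bv-\bw)$, and of the space of off-diagonal blocks. The last factor has dimension $(\bv-\bw)\cdot\bw-\langle\bv-\bw,\bw\rangle_Q$ and does not affect traces. The local trivializations come from the action of $\GL(\bv)$, so they respect the map to $B(\bv)$. Hence, as classes over $B(\bv)$,
\[ \LL^{\ff\cdot\bv}\frac{[M(\bv)]}{[\GL(\bv)]}=\sum_{\bw\le\bv}\LL^{-\langle\bv-\bw,\bw\rangle_Q}\,\frac{[N(\bw,\ff)\times M(\bv-\bw)]}{[\GL(\bv-\bw)]}. \]

Apply $\Phi_{\Tr W}$. The direct sum map and the map $N(\bw,\ff)\to B(\bw)$ are proper. Let $r_\bv$ be the coefficient of $\bt^\bv$ in $\R^{Q,W}$. Then Lemma \ref{Phi}, Corollary \ref{coarse} and Proposition \ref{jetred} give
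\[ \LL^{\ff\cdot\bv}r_\bv=\sum_{\bw\le\bv}\LL^{-\langle\bv-\bw,\bw\rangle_Q+\frac12(\ff\cdot\bw-\langle\bw,\bw\rangle_Q)}\,[\DT^{Q,W}(\bw,\ff)]_\vir\;r_{\bv-\bw}. \]
Multiplying by $\LL^{-\ff\cdot\bv/2}$ gives the formula. The last assertion holds because $r_0=1$.
\end{proof}

We now ask when $\Phi^{\jet}$ may be replaced by $\Phi$.

\begin{prop}\label{ordred}
Let $W=W_0+W_1$ be affine in $C$, with $W_1$ of moment map type or of nilpotent type. Then for every $\bv$,
\[ \Phi(M(\bv),\Tr W)=\Phi(R(\bv),\Tr W). \]
\end{prop}

\begin{proof}
Write $M(\bv)=X\times\Aff^m$, with points $(x,\omega)$, where $\omega$ collects the arrows of $C$. Recall that $R(\bv)=Z\times\Aff^m$. Fix $c\in\CC$ and put
\[ h=\Tr W_0-c,\qquad g_1=\Tr W_1,\qquad g=h+g_1. \]
For rational $r\ge0$ define
\[ A(r)=\Delta_g\big(X(\OO)\times\tau^{-r}\OO^m\big),\qquad A(\infty)=\Delta_g\big(X(\OO)\times K^m\big). \]

\emph{Step 1. Reduction to left continuity.} The class $A(0)$ is the contribution of $c$ to $\Phi(M(\bv),\Tr W)$. If $x\notin Z(K)$, the linear form $g_1(x,\cdot)$ is non-zero. Translating the first coordinate that occurs in it identifies $\{g=0\}$ with $\{g=\tau\}$. Hence $A(\infty)=\LL^m\Delta_h(Z(\OO))$, which is the contribution of $c$ to $\Phi(R(\bv),\Tr W)$. We must show that $A(0)=A(\infty)$.

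For $r<r'$, the difference $A(r')-A(r)$ comes from the region $-r'\le\val\omega<-r$. By Lemma \ref{fubini} there are rationals $0=r_0<\dots<r_l$ such that $A$ is constant on each $[r_i,r_{i+1})$ and on $[r_l,\infty]$. So it suffices to prove that $A$ is \emph{left continuous} at each $r>0$. By this we mean that $A(r')=A(r)$ for all $r'<r$ close to $r$.

\emph{Step 2. Non-critical points.} Let $r>0$. In the coordinates $(x,\tau^r\omega)$, the polynomial $\tau^rg$ has coefficients in $\OO$ and reduces to $g_1$. Suppose the reduction of $(x,\tau^r\omega)$ is not a critical point of $g_1$. Take the first coordinate whose partial derivative is non-zero there, and vary it within its residue class. By Hensel's lemma, $\tau^rg$ maps this class bijectively onto a residue class. This gives a semi-algebraic bijection between $\{g=0\}$ and $\{g=\tau\}$ which preserves reductions.

Let $\Sigma\subset M(\bv)$ be any constructible set that contains the critical locus of $g_1$ and is stable under scaling $\omega$. It follows that $A(r)=\Delta_g(\Sigma_r)$, where $\Sigma_r$ is the set of points for which $(x,\tau^r\omega)$ is integral and reduces into $\Sigma$.

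\emph{Step 3. Nilpotent type.} Choose finitely many cycles whose traces generate $\CC[B(\bv)]$. Let $\nu$ be the minimum of $\val(\Tr p)/\deg p$ over the chosen cycles $p$ of positive degree. Put
\[ D(r)=\{(x,\omega)\in M(\bv)(K)\mid x\text{ has integral traces},\ \nu(x,\omega)>-r\}. \]
Equivalently, $(x,\tau^r\omega)$ has integral traces, and its traces of positive degree lie in $\mm$.

Suppose $W_1$ is of nilpotent type. Traces are additive over composition factors, so we may take for $\Sigma$ the locus where all traces of positive degree vanish. Then $\Sigma_r$ is the part of $D(r)$ where $(x,\tau^r\omega)$ is integral. Proposition \ref{sat} gives $A(r)=\Delta_g(D(r))$. For $r'<r$, the set $D(r)\setminus D(r')$ is given by $-r<\nu\le-r'$. So $A$ is left continuous by Lemma \ref{fubini}.

\emph{Step 4. Moment map type: separating eigenvalues.} Assume from now on that $W_1$ is of moment map type. For a complex point $(x,\omega)$, write $\omega=\sigma+\eta$ with $\sigma$ the semisimple part and $\eta$ the nilpotent part. Let $x'$ be the block diagonal part of $x$ with respect to the eigenspaces of $\sigma$. Define $\Sigma$ by two conditions: $\kappa$ has trace zero on each eigenspace, and all traces of positive degree vanish at $(x',\eta)$. At a critical point of $g_1$, the operator $\omega$ commutes with $x$ and $\sum_a[x_a,x_{a^*}]=\kappa$. So both conditions hold there.

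Now let $(x,\omega)\in\Sigma_r$. Group the eigenvalues of $\omega$ into clusters, two being in the same cluster if their difference has valuation $>-r$. Let $\sigma$ act on the sum of the generalized eigenspaces of a cluster by the mean of its eigenvalues, counted with multiplicity. Put $\eta=\omega-\sigma$. The projectors onto the clusters are polynomials in $\tau^r\omega$ with coefficients in $\OO$, because the corresponding factors of the characteristic polynomial are coprime modulo $\mm$. So $\tau^r\sigma$ and $\tau^r\eta$ are integral, and they reduce to the Jordan components of the reduction of $\tau^r\omega$. Write $x=x'+x''$ as the sum of its block diagonal and off-diagonal parts. Both are integral.

For $d\ge0$ and $s,r\in\QQ$, let $D_d(s,r)$ be the set of triples $(x',\eta,\sigma)$ over $K$ such that:
\begin{enumerate}
\item[(i)] $\sigma$ is diagonalizable and commutes with $x'$ and $\eta$; both $\eta$ and $\kappa$ have trace zero on each eigenspace of $\sigma$; and $\ad\sigma$ has rank $d$ on $M^{Q^\circ}(\bv)$;
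\item[(ii)] the eigenvalues of $\sigma$ have valuation $\ge-s$, and the difference of any two distinct ones has valuation exactly $-s$;
\item[(iii)] $(x',\eta)\in D(r)$.
\end{enumerate}
We equip this set with the function $g(x',\eta)$, which does not involve $\sigma$. Let $P_d\subset D_d(r,r)$ be the part where $(x',\tau^r\eta,\tau^r\sigma)$ is integral.

For a point of $P_d$, let $E$ be the $\OO$-module of integral off-diagonal tuples $(x_a'')_{a\in Q^\circ}$. Define $E^*$ likewise from the arrows $a^*$. These modules are free of rank $d$ and are dual under the trace pairing. On $P_d$ the reduction of $\tau^r\eta$ is nilpotent, so $\sigma$ is recovered from $\sigma+\eta$ by the recipe above. Thus $\Sigma_r$ is in semi-algebraic bijection with
\[ \coprod_d\ \{(y,x'')\mid y\in P_d,\ x''\in E\oplus E^*\}. \]
After partitioning $P_d$, we may choose a basis of $E$ among the columns of the projector onto $E$. We give $E^*$ the dual basis.

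\emph{Step 5. Removing the off-diagonal blocks.} A word containing exactly one off-diagonal letter has trace zero. Also $[\sigma,x']=0$ and $\Tr(\kappa\sigma)=0$. Hence
\[ g(x,\omega)=g(x',\eta)+\beta(x'',x'')+H(x'',x''). \]
Here $\beta$ is the symmetric bilinear form with $\beta(x'',x'')=\sum_a\Tr([\omega,x_a'']x_{a^*}'')$, and
\[ H=\int_0^1(1-\epsilon)\,\mathrm{Hess}\,h\,(x'+\epsilon x'')\,d\epsilon \]
is a symmetric form whose entries are polynomials in $x''$ over $\OO$.

The eigenvalues of $\tau^r\ad\omega$ on $E$ are units, so $\tau^r\beta$ is a perfect pairing. Since $r>0$, the $\beta$-self-adjoint operator $\beta^{-1}H$ has all its coefficients in $\mm$. Let $\Theta$ be the unique square root of $1+\beta^{-1}H$ that is congruent to $1$. By uniqueness it is self-adjoint. So $\tilde x=\Theta x''$ satisfies
\[ \beta(\tilde x,\tilde x)=\beta(x'',x'')+H(x'',x''). \]
The map $x''\mapsto\tilde x$ is a bijection of $E\oplus E^*$. To see this, fix $\tilde x$ and consider the equations $\Theta^2=1+\beta^{-1}H$ and $\Theta x''=\tilde x$ in the unknowns $(\Theta,x'')$. Modulo $\mm$ they have the solution $(1,\tilde x)$, with invertible Jacobian, and Hensel's lemma applies.

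Let $p\in\tau^{-r}\OO^d$ and $q\in\OO^d$ be the coordinates of $([\omega,\tilde x_a])_a$ and $(\tilde x_{a^*})_a$. The function is now $g(y)+p\cdot q$ on $P_d\times\tau^{-r}\OO^d\times\OO^d$. Consider its fibre over $b\in\{0,\tau\}$. The part $q=0$ has volume $\LL^d\Vol(P_d\cap\{g=b\})$. Where $q\ne0$, solve for $p_i$, with $i$ the first index such that $\val q_i=\val q$. This part has volume
\[ \LL^{d-1}\Vol\{(y,q)\mid q\ne0,\ 0\le\val q\le r+\val(g(y)-b)\}. \]
We have $\val(g(y)-b)\ge-r$ on $P_d$. So the complement of the last set in $P_d\times(\OO^d\setminus0)$ is
\[ \{(y,q)\in P_d\times(K^d\setminus0)\mid g(y)\ne b,\ \val q-\val(g(y)-b)>r\}. \]
This has volume zero, by Lemma \ref{fubini}(2),(3) and the automorphism $q\mapsto\tau q$. Hence the contribution of $q\ne0$ is independent of $b$, and
\[ A(r)=\sum_d\LL^d\,\Delta_g(P_d). \]

\emph{Step 6. Conclusion.} Regard $(x',\eta,\sigma)$ as a representation of $Q$ with one more loop at each vertex. The set $D_d(r,r)$ is stable under $\GL(\bv)(K)$. On it, any cycle evaluated at $(x',\tau^r\eta,\tau^r\sigma)$ is a power of $\tau^r\sigma$ times a possibly trivial cycle in $(x',\tau^r\eta)$. These two factors commute and have their eigenvalues in $\OO$. So Proposition \ref{sat} applies, and $\Delta_g(P_d)=\Delta_g(D_d(r,r))$.

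We claim that $\Delta_g(D_d(s,r))$ is independent of $s$. Where $\sigma$ is scalar, it contributes a direct factor $\tau^{-s}\OO$, of volume $\LL$. Elsewhere, let $\nu'(\sigma)=\min_{1\le k\le\sum v_i}\val(\Tr\sigma^k)/k$ be the least valuation of an eigenvalue. Condition (ii) then says that all differences of distinct eigenvalues have valuation $\nu'(\sigma)$, and that $\nu'(\sigma)=-s$. The map $\sigma\mapsto\tau\sigma$ shifts $\nu'$ by $1$, and preserves the function and all the other conditions. The claim follows from Lemma \ref{fubini}(3).

Consequently, for all $r>0$,
\[ A(r)=\sum_d\LL^d\,\Delta_g(D_d(0,r)). \]
On the right, $r$ enters only through the strict inequality $\nu(x',\eta)>-r$. As in Step 3, $A$ is left continuous.
\end{proof}

\begin{theorem}\label{main2}
Let $W_1$ be of moment map type or of nilpotent type. Let $W_0$ be any superpotential not involving $C$, and put $W=W_0+W_1$. Then for every framing $\ff$,
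\[ \R_{\ord}^{Q,W}(\LL^{\frac\ff2}\bt)=\DT^{Q,W}_\ff(\bt)\ast\R_{\ord}^{Q,W}(\LL^{-\frac\ff2}\bt). \]
\end{theorem}

\begin{proof}
Propositions \ref{jetred} and \ref{ordred} give $\R_{\ord}^{Q,W}=\R^{Q,W}$. Apply Theorem \ref{main}.
\end{proof}

If all $f_i>0$, the recursion determines the reduced series from the DT series, because each $\LL^k-1$ with $k>0$ is invertible. So a discrepancy in a single coefficient disproves a proposed formula.

\begin{example}\label{ex1}
The exponent $3$ is needed. Take one loop, $W=x^2$, $C=\{x\}$ and dimension one. Then $\Phi(\Aff^1,x^2)=1-[\mu_2]$. The function is zero modulo $\mathfrak a^2$, so the schemes defined by $\mathfrak a$ and $\mathfrak a^2$ both have $\Phi^{\jet}=1$.
\end{example}

\begin{example}\label{ex2}
Take $W=y+xy^2$, $C=\{x\}$ and dimension one, as in \cite[\S 1.2]{DP}. There are no critical points, but $\Phi(R(1),y)=\LL$. On the other hand $y=\tau^n$ solves $y^2=0$ modulo $\tau^{n+1}$ for every $n\ge1$. Hence $\psi^{\jet}(R(1),y)=\LL$ and $\Phi^{\jet}(R(1),y)=0$, as Proposition \ref{jetred} requires.
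\end{example}

\begin{example}\label{ex3}
Jets may be needed even when $R(\bv)$ has no nilpotents. Triple the cyclic quiver with arrows $a_0,a_1$, and let $W_1$ be its cubic potential. Choose $C=\{a_0^*,a_1^*\}$ in place of the loops, and take $W_0=\omega_0-\omega_1+a_0a_1$. In dimension $(1,1)$, with $u=\omega_0-\omega_1$,
\[ \Tr W=u\big(1\pm(a_0a_0^*-a_1a_1^*)\big)+a_0a_1. \]
This function has no critical points. The ideal $\mathfrak a=(ua_0,ua_1)$ is radical, with components $\{u=0\}$ and $\{a_0=a_1=0\}$. By inclusion and exclusion, $\Phi(R(1,1),\Tr W)=\LL^3(\LL+0-1)\ne0$.
\end{example}

\section{A Geometric Application.}\label{secapp}

Let $\Gamma\subset\mathrm{SL}_2(\CC)$ be finite. Let $Q^\circ$ be an orientation of its McKay graph (one loop if $\Gamma$ is trivial), and let $\delta$ be the dimension vector of the regular representation. The tripled quiver $Q$ with its cubic potential $W_1$, where $\kappa=0$, describes the orbifold $[\CC\times\CC^2/\Gamma]$. The series $\DT^{Q,W_1}_\ff$ is known \cite{BBS}, \cite{BM}, \cite{Moz2}.

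We use the McKay correspondence in the following form \cite{CBH}. Finite dimensional modules over the preprojective algebra are equivalent to $\Gamma$-equivariant sheaves of finite length on $\CC^2$, and their affine quotient in dimension $\delta$ is $S=\CC^2/\Gamma$. So any superpotential $W_0$ on the doubled quiver defines a function $h=\Tr W_0$ on $S$, vanishing at the origin. For $\Gamma=\ZZ_n$ it is obtained by replacing each $a$ by $y$ and each $a^*$ by $z$, where $y,z$ are commuting coordinates on $\CC^2$.

Let $h_a$ be the function on $\Sym^aS$ that sums $h$ over the points of a cycle, and put
\[ \zeta_h(T)=\sum_{a\ge0}\Phi(\Sym^aS,h_a)\,T^a. \]
Thus $\zeta_0$ is the Kapranov zeta function of $S$. Since $Q$ is symmetric, the elements $\bs^\bv=\LL^{-\frac12\langle\bv,\bv\rangle_Q}\bt^\bv$ multiply like ordinary monomials, and $\DT^{Q,W}_\ff=\sum_\bv[\DT^{Q,W}(\bv,\ff)]_\vir\,\bs^\bv$.

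We need the Feit--Fine formula \cite{FF} relative to the symmetric product; compare \cite{BBS}, \cite{BM}. Let $S^\circ=S\setminus\{0\}$. Work with classes of stacks over $\Sym S^\circ$, multiplied by addition of cycles. Let $P(T)$ be the generating series of the stacks of finite length sheaves on $S^\circ$. Let $Z_m(T)=\sum_a[\Sym^aS^\circ\to\Sym^{ma}S^\circ]\,T^a$, where the map multiplies a cycle by $m$.

\begin{lemma}\label{ff}
$\displaystyle P(\LL T)=P(T)\prod_{m\ge1}\prod_{j=0}^{m-1}Z_m(\LL^jT^m)$.
\end{lemma}

\begin{proof}
Both sides are multiplicative for partitions of the surface into locally closed sets of supports. A smooth rational surface is Zariski locally isomorphic to $\Aff^2$. So it suffices to treat $\CC[y,z]$-modules. Equality of classes over a stack can be tested on the fibres over field valued points \cite[\S 2]{FSS}. In particular a morphism does not change the class if its fibres are quotients of affine spaces by unipotent groups of the same dimension.

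Let $F(T)$ be the series of the modules on which $y$ is semisimple. Then $F(\LL T)$ is the series of such modules $V$ together with a vector. Let $V'$ be the submodule generated by the vector, and let $V''=V/V'$. The pointed module $V'$ amounts to a monic polynomial in $z$ for each eigenvalue of $y$, that is, to an arbitrary cycle on $\Aff^2$. Given $V'$ and $V''$, the off-diagonal block of $z$ and the choice of a $y$-equivariant splitting both range over $\Hom_y(V'',V')$. Hence $F(\LL T)=Z_1(T)F(T)$.

For a general module $V$, let $\epsilon$ be the nilpotent part of $y$, and put
\[ V_m=(\ker\epsilon\cap\operatorname{im}\epsilon^{m-1})/(\ker\epsilon\cap\operatorname{im}\epsilon^m). \]
Then $y$ is semisimple on $V_m$, and the cycle of $V$ is the sum of $m$ times the cycle of $V_m$. The $V_m$ determine the conjugacy class of $y$. The map $\End_y(V)\to\prod_m\End_y(V_m)$ is onto, with nilpotent kernel $J$. So, after stratifying by Jordan type, the fibres of $V\mapsto(V_m)_m$ are quotients of a coset of $J$ by $1+J$. Therefore $P(T)=\prod_mF_m(T^m)$, where $F_m$ is $F$ with all cycles multiplied by $m$. Finally apply $F_m(\LL T)=Z_m(T)F_m(T)$ a total of $m$ times to the $m$th factor.
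\end{proof}

\begin{theorem}\label{orb}
Let $W=W_0+W_1$, with $W_0$ any superpotential on the doubled quiver, and put $\ell=\ff\cdot\delta$. Then
\[ \DT^{Q,W}_\ff=\DT^{Q,W_1}_\ff\cdot\prod_{m\ge1}\prod_{k=1}^{\ell m}
\frac{\zeta_h\big(\LL^{\frac{\ell m}{2}-k}\,\bs^{m\delta}\big)}{\zeta_0\big(\LL^{\frac{\ell m}{2}-k}\,\bs^{m\delta}\big)}. \]
\end{theorem}

\begin{proof}
The Grothendieck group of stacks with affine stabilizers over a variety $B$ is obtained from $K_0(Var/B)$ by inverting the $[\GL_n]$. So $\Phi_g$ extends to it linearly. Let $\mathfrak P(\bv)$ be the stack of preprojective modules, and let $\bar B(\bv)$ be the affine quotient for the doubled quiver. The loops contribute a factor $\LL^{\bv\cdot\bv}$ to $\Phi(R(\bv),\Tr W)$, and $\bv\cdot\bv+\frac12\langle\bv,\bv\rangle_Q=\langle\bv,\bv\rangle_{Q^\circ}$. By Corollary \ref{coarse},
\[ \R^{Q,W}_{\ord}=\sum_\bv\LL^{\langle\bv,\bv\rangle_{Q^\circ}}\,\Phi_{\Tr W_0}[\mathfrak P(\bv)\to\bar B(\bv)]\,\bs^\bv. \]

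Every module is canonically the sum of a nilpotent module and a sheaf on $S^\circ$. Adding $\delta$ to $\bv$ does not change $\langle\bv,\bv\rangle_{Q^\circ}$. The direct sum maps are finite, and hence so are the maps $\Sym^aS\to\bar B(a\delta)$. Lemma \ref{Phi} therefore gives
\[ \R^{Q,W}_{\ord}=\R_0\cdot P_h(\bs^\delta). \]
Here $\R_0$ is the series of the nilpotent modules, which does not depend on $W_0$. The series $P_h$ is obtained by pushing $P$ forward to $\Sym S$ and applying the maps $\Phi_{h_a}$.

By Lemma \ref{Phi} this last operation is multiplicative. It sends $Z_m(T)$ to $(1-T)\zeta_{mh}(T)=(1-T)\zeta_h(T)$, where the factor $1-T$ removes the origin. Iterating Lemma \ref{ff} now gives
\[ \frac{P_h(\LL^{\frac\ell2}T)}{P_h(\LL^{-\frac\ell2}T)}=\prod_{m\ge1}\prod_{k=1}^{\ell m}\big(1-\LL^{\frac{\ell m}2-k}T^m\big)\,\zeta_h\big(\LL^{\frac{\ell m}2-k}T^m\big). \]
Apply Theorem \ref{main2} to $W$ and to $W_1$, and divide.
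\end{proof}

For example, take $\Gamma=\ZZ_n$ with one framing vector at the trivial representation. Then $\zeta_0(T)=(1-\LL^2T)^{-1}$. Put $s=s_0\cdots s_{n-1}$ and $s_{[a,b]}=s_a\cdots s_b$. Combining Theorem \ref{orb} with the undeformed series displayed in \cite[\S 8]{Mor}, we obtain for every $W_0$
\begin{multline*}
\DT^{Q,W}_\ff=\prod_{m\ge1}\prod_{k=1}^m\Bigg(\frac{\zeta_h(\LL^{\frac m2-k}s^m)}{(1-\LL^{1-k+\frac m2}s^m)^{n-1}}\\
\cdot\prod_{0<a\le b<n}\frac{1}{(1-\LL^{1-k+\frac m2}s^ms_{[a,b]})(1-\LL^{1-k+\frac m2}s^ms_{[a,b]}^{-1})}\Bigg).
\end{multline*}
For $n=1$ this covers every potential $x[y,z]+W_0(y,z)$. The motivic invariants for $W_0=z^d$ were computed in \cite[Theorem 1.4]{DP}.

\begin{thebibliography}{99}

\bibitem{BBS} K. Behrend, J. Bryan, B. Szendr\H{o}i, \emph{Motivic degree zero Donaldson--Thomas invariants}, Invent. Math. 192 (2013).

\bibitem{Bit} F. Bittner, \emph{On motivic zeta functions and the motivic nearby fiber}, Math. Z. 249 (2005).

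\bibitem{BM} J. Bryan, A. Morrison, \emph{Motivic classes of commuting varieties via power structures}, J. Algebraic Geom. 24 (2015).

\bibitem{BJM} V. Bussi, D. Joyce, S. Meinhardt, \emph{On motivic vanishing cycles of critical loci}, arXiv:1305.6428.

\bibitem{CBH} W. Crawley-Boevey, M. Holland, \emph{Noncommutative deformations of Kleinian singularities}, Duke Math. J. 92 (1998).

\bibitem{Dav1} B. Davison, \emph{The critical CoHA of a quiver with potential}, arXiv:1311.7172.

\bibitem{DM1} B. Davison, S. Meinhardt, \emph{Donaldson--Thomas theory for categories of homological dimension one with potential}, arXiv:1512.08898.

\bibitem{DM2} B. Davison, S. Meinhardt, \emph{Cohomological Donaldson--Thomas theory of a quiver with potential, and quantum enveloping algebras}, Invent. Math. 221 (2020).

\bibitem{DP} B. Davison, T. P\u{a}durariu, \emph{Deformed dimensional reduction}, arXiv:2001.03275.

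\bibitem{DL} J. Denef, F. Loeser, \emph{Geometry on arc spaces of algebraic varieties}, European Congress of Mathematics (Barcelona, 2000), Progr. Math. 201.

\bibitem{FSS} R. Fedorov, A. Soibelman, Y. Soibelman, \emph{Motivic classes of moduli of Higgs bundles and moduli of bundles with connections}, arXiv:1705.04890.

\bibitem{FF} W. Feit, N. J. Fine, \emph{Pairs of commuting matrices over a finite field}, Duke Math. J. 27 (1960).

\bibitem{GLM} G. Guibert, F. Loeser, M. Merle, \emph{Iterated vanishing cycles, convolution, and a motivic analogue of a conjecture of Steenbrink}, arXiv:math/0312203.

\bibitem{HJ} L. Hennecart, S. Jindal, \emph{Degenerations of CoHAs of 2-Calabi--Yau categories}, arXiv:2602.18102.

\bibitem{HK} E. Hrushovski, D. Kazhdan, \emph{Integration in valued fields}, in Algebraic geometry and number theory, Progr. Math. 253 (2006).

\bibitem{King} A. King, \emph{Moduli of representations of finite dimensional algebras}, Quart. J. Math. 45 (1994).

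\bibitem{Kin} T. Kinjo, \emph{Dimensional reduction in cohomological Donaldson--Thomas theory}, arXiv:2102.01568.

\bibitem{KS} M. Kontsevich, Y. Soibelman, \emph{Stability structures, motivic Donaldson--Thomas invariants and cluster transformations}, arXiv:0811.2435.

\bibitem{Le} L\^e Quy Thuong, \emph{Proofs of the integral identity conjecture over algebraically closed fields}, Duke Math. J. 164 (2015).

\bibitem{LP} L. Le Bruyn, C. Procesi, \emph{Semisimple representations of quivers}, Trans. Amer. Math. Soc. 317 (1990).

\bibitem{Loo} E. Looijenga, \emph{Motivic measures}, arXiv:math/0006220.

\bibitem{LS} V. Lunts, O. Schn\"urer, \emph{Motivic vanishing cycles as a motivic measure}, arXiv:1511.02453.

\bibitem{MR} S. Meinhardt, M. Reineke, \emph{Donaldson--Thomas invariants versus intersection cohomology of quiver moduli}, J. Reine Angew. Math. 754 (2019).

\bibitem{Mor} A. Morrison, \emph{Motivic invariants of quivers via dimensional reduction}, arXiv:1103.3819.

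\bibitem{Moz1} S. Mozgovoy, \emph{On the motivic Donaldson--Thomas invariants of quivers with potentials}, arXiv:1103.2902.

\bibitem{Moz2} S. Mozgovoy, \emph{Motivic Donaldson--Thomas invariants and McKay correspondence}, arXiv:1107.6044.

\bibitem{Nag} K. Nagao, \emph{Wall-crossing of the motivic Donaldson--Thomas invariants}, arXiv:1103.2922.

\bibitem{Ngu} K. H. Nguyen, \emph{Exponential sums and motivic oscillation index of arbitrary ideals and their applications}, arXiv:2305.19732.

\bibitem{NP} J. Nicaise, S. Payne, \emph{A tropical motivic Fubini theorem with applications to Donaldson--Thomas theory}, arXiv:1703.10228.

\bibitem{Tho} R. P. Thomas, \emph{A holomorphic Casson invariant for Calabi--Yau 3-folds, and bundles on K3 fibrations}, J. Differential Geom. 54 (2000).

\bibitem{VZ} W. Veys, W. A. Z\'u\~niga-Galindo, \emph{Zeta functions for analytic mappings, log-principalization of ideals, and Newton polyhedra}, Trans. Amer. Math. Soc. 360 (2008).

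\end{thebibliography}

\end{document}
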